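\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\Lambda_0}
\newcommand{\Lm}{\Lambda_m}
\newcommand{\LL}{\Lambda,\Lambda_0}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\bc}{\bar c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\par\noindent\emph{Proof}: }{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{A Short Renormalization Proof for Spontaneously Broken
SU(2) Yang--Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kopper and M\"uller showed that the $SU(2)$ Yang--Mills--Higgs model with a
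momentum cutoff can be renormalized to all orders so that the Slavnov--Taylor
identities hold when the cutoff is removed. We give a short, self-contained
proof, which includes the rate of convergence, the antighost equation and the
uniqueness of the renormalization conditions. All estimates come from one
integration lemma. Constant shifts of the ghost field reduce the possible
obstruction to a single term, which fails the consistency condition.
\end{abstract}

\section{Introduction}

Polchinski's flow equations [P], [KKS] reduce perturbative power counting to a
simple induction. They require a momentum cutoff, and in a gauge theory this
cutoff violates the Slavnov--Taylor identities (STI). One therefore has to show
that the counterterms can be chosen so that the violation disappears together
with the cutoff.

For spontaneously broken $SU(2)$ Yang--Mills theory this is the theorem of
Kopper and M\"uller [KM2], which corrects [KM1] and [M]; see also [BD]. Once the
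tadpole and eight normalization constants are fixed, exactly one choice of the
remaining renormalization conditions gives finite vertex functions obeying the
STI. If one of the eight constants is given a particular value, the antighost
equation holds as well. The proof in [KM2] expands all functionals in the
super-renormalizable couplings and then solves 53 nonlinear equations for
$37+7$ parameters.

The other known route is that of Becchi, Rouet and Stora [BRS]. The violation
is local at its lowest nonvanishing order and obeys a consistency condition
[WZ]. If every solution of that condition is a BRS variation, a counterterm
removes the violation. This argument was adapted to flow equations in [B] and
[DM]. Consistency conditions also underlie the rigorous treatments of massless
theories in [FHH] and [EGK]. Here the algebraic work lies in solving the
consistency condition in the presence of the BRS sources. For this [FHH] relies
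on the general computation of the local BRST cohomology [BBH].

We keep the outline of the second route, which is not new, and shorten both its
parts. On the analytic side we use only vertex functions, and we treat the BRS
sources as further external legs. One lemma then gives boundedness, convergence,
the locality of the violation and its decay, each by induction on the loop order
alone. No mass expansion is needed. On the algebraic side two explicit
homotopies remove all terms with a source or an undifferentiated ghost. What is
left is a combination of ten currents. Nine of them are trivial and the tenth
is inconsistent. We need no descent equations, no Koszul--Tate resolution and no
auxiliary fields. Uniqueness from the STI at vanishing sources, which is what
[KM2] asserts, follows by inspecting one differential operator.

The homotopies rest on Cartan's formula and the Casimir argument of Lie algebra
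cohomology [CE]. The use of the Casimir operator in renormalization theory goes
back to Becchi, Rouet and Stora; see [BRS], [PS]. Constant ghost shifts were
exploited in [BPS] in the Landau gauge, where they give an identity of the
quantum theory. In the present gauge neither these shifts nor the rigid gauge
rotations are symmetries. The point is that they need only act on a
finite-dimensional space of local functionals. Besides the Wick expansion and
the graphical meaning of the Legendre transform [Z], we use only the invariant
tensors of $O(4)$ and $SO(3)$ and complete reducibility for compact groups.

Section 2 describes the model. Section 3 contains the power counting. In
Section 4 we show that the violation of the STI is local at its lowest order,
and in Section 5 we remove it. The theorem is stated and proved in Section 5.4.
We normalize the full vertex functions at zero momentum, whereas [KM2]
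normalizes coefficients of their mass expansion. The two conventions are
compared after the theorem.

\section{The classical action}

We identify isovectors with imaginary quaternions and write the scalar doublet
as the quaternion $\phi=\rho+h+B$. The bosonic fields are $\vp=(A_\mu,h,B)$.
With the ghost and the antighost they form $\Phi=(\vp,c,\bc)$. All fields except
$h$ are isovectors. Put $f_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu$,
$\pa A=\pa_\mu A_\mu$, $\Box=\pa_\mu\pa_\mu$ and
$\br uv=\int d^4x\,u\cdot v$. For positive $g,\lambda,\rho$ the gauge invariant
Euclidean action is
\begin{equation}\label{inv}
S_{\rm inv}=\int\Big\{\tfrac14(f_{\mu\nu}+gA_\mu\times A_\nu)^2
+\tfrac12\big|\pa_\mu\phi-\tfrac g2\phi A_\mu\big|^2
+\lambda(|\phi|^2-\rho^2)^2\Big\}.
\end{equation}
The masses are $m=g\rho/2$ and $M=(8\lambda\rho^2)^{1/2}$. The 't~Hooft gauge
with parameter $\alpha>0$ is given by the linear expression
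$\chi=E\vp:=\pa A-\alpha mB$. The BRS variation is the odd derivation
\begin{equation}\label{s}
sA_\mu=\pa_\mu c+gA_\mu\times c,\quad s\phi=\tfrac g2\phi c,\quad
sc=-\tfrac g2\,c\times c,\quad s\bc=-\chi/\alpha .
\end{equation}
It satisfies $s^2\vp=s^2c=0$. It annihilates both terms of
\[
S_{\rm BRS}=S_{\rm inv}+S_{\rm gf},\qquad
S_{\rm gf}=\tfrac1{2\alpha}\br\chi\chi+\br\bc{s\chi}.
\]
We couple the variations to $s$-invariant sources $\xi=(\gamma,\omega)$, where
$\gamma=(\gamma_\mu,\gamma_h,\gamma_B)$ is odd and $\omega$ is even:
\[
\hat S=S_{\rm inv}+\br\gamma{s\vp}-\br\omega{sc},\qquad S=\hat S+S_{\rm gf}.
\]

The ghost numbers of $c,\bc,\gamma,\omega$ are $1,-1,-1,-2$. Fields and
derivatives have dimension 1 and sources have dimension 2. Coefficients,
including masses, are not counted. A \emph{local} functional is the integral of
a polynomial in the fields, the sources and their derivatives; divergences and
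constants in the integrand are disregarded. \emph{Symmetric} means invariant
under $O(4)$ and isospin $SO(3)$. We need the following finite-dimensional
spaces of symmetric local functionals:
\begin{itemize}
\item[$\cV$:] ghost number 0 and dimension $\le4$ (the $37+7$ terms of [KM2]);
\item[$V^k$:] independent of $\bc$, ghost number $k$ and dimension $\le4+k$.
\end{itemize}

Field and source subscripts on functionals denote left functional derivatives.
For even $G$ let
\begin{equation}\label{ST}
\cB(G)=\br{G_\gamma}{G_\vp}-\br{G_\omega}{G_c},\qquad
\cS(G)=\cB(G)-\tfrac1\alpha\br\chi{G_{\bc}} .
\end{equation}
The STI read $\cS(G)=0$. Those of [KM2] are their restriction to $\xi=0$. The
\emph{antighost equation} is the case $z=1$ of
\begin{equation}\label{age}
G_{\bc}=z\,EG_\gamma .
\end{equation}
The general solution of (\ref{age}) is
\[
G=[\hat G]_z:=\hat G(\vp,c,\gamma+zE^*\bc,\omega)+\tfrac z{2\alpha}\br\chi\chi
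\]
with $\hat G$ independent of $\bc$. For such $G$ the two terms of $\cS(G)$
containing $\chi$ explicitly cancel, so
\begin{equation}\label{red}
\cS([\hat G]_z)=\cB(\hat G)(\vp,c,\gamma+zE^*\bc,\omega).
\end{equation}
We have $S=[\hat S]_1$ and $\cB(\hat S)=s\hat S=0$. The linearization of $\cB$
at $G$ is the odd derivation
\[
b_GX=\br{G_\gamma}{X_\vp}+\br{G_\vp}{X_\gamma}
-\br{G_\omega}{X_c}-\br{G_c}{X_\omega}.
\]
Graded symmetry of the second derivatives of $G$ gives the identity
\begin{equation}\label{jac}
b_G\,\cB(G)=0 .
\end{equation}
Put $b=b_{\hat S}$. It agrees with $s$ on $\vp$ and $c$, and it maps $V^k$ to
$V^{k+1}$. Linearizing (\ref{jac}) at $\hat S$ gives $b^2=0$.

\section{Renormalization without the identities}

\subsection{The flow equation}

Write $S=S_2+L_0$, where $S_2=\frac12\br\Phi{C^{-1}\Phi}$ is the quadratic part
of $S_{\rm BRS}$. Up to the signs for ghosts, the entries of $C$ are
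\[
\frac1{k^2+m^2}\Big(\delta_{\mu\nu}-\frac{(1-\alpha)k_\mu k_\nu}{k^2+\alpha m^2}\Big),
\qquad\frac1{k^2+M^2},\qquad\frac1{k^2+\alpha m^2}.
\]
We take the cutoff function of [KM2],
\[
\sigma_\La(k)=\exp\big(-(k^2+m^2)(k^2+\alpha m^2)(k^2+M^2)(k^2)^2/\La^{10}\big),
\]
and for $\Lo\ge2m$ and $0\le\La\le\Lo$ we set
\[
C^{\LL}=C\,\big(\sigma_{\Lo}-\vartheta(\La)\sigma_\La\big),\qquad\Lm=\La+m .
\]
Here $\vartheta$ is smooth, equal to 0 for $\La\le m/2$ and to 1 for
$\La\ge m$. It keeps the flow away from the discontinuity of $\sigma_\La(k)$ at
$\La=k=0$. It has no effect on the regularized theory, which is the one at
$\La=0$.

The polynomial in the exponent cancels the denominators of $C$. Hence
$\La^3\pa_\La(C\sigma_\La)$ is $\sigma_\La$ times a polynomial in $k/\La$,
$m/\La$ and $M/\La$. This gives the first and third of the bounds
\begin{equation}\label{prop}
\begin{gathered}
|\pa^w\pa_\La C^{\LL}(k)|\le K_w\,\Lm^{-3-|w|}\,e^{-k^2/\Lm^2},\\
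|\pa^wC^{\LL}|\le K_w\,\Lm^{-2-|w|},\qquad
|\pa^w\Lo\pa_{\Lo}C^{\LL}|\le K_w\,\frac{\Lm}{\Lo}\,\Lm^{-2-|w|},
\end{gathered}
\end{equation}
where $\pa^w$ is a momentum derivative of order $|w|$. The second follows by
integrating the first.

A \emph{bare interaction} is a formal series $L=L_0+\sum_{l\ge1}\hbar^lL_l$
with $L_l\in\cV$ depending smoothly on $\Lo$. Let
$G^{\LL}(\Phi,\xi)=\sum_l\hbar^lG_l^{\LL}$ be the sum of the one-particle
irreducible graphs with vertices $L$, lines $C^{\LL}$ and at least one external
leg. Sources count as legs. Every vertex of $L_0$ has a source or at least three
fields. So for a given order and given legs there are finitely many graphs, and
each is an absolutely convergent integral. The functional $G$ is symmetric and
has ghost number 0. Moreover
\begin{equation}\label{add}
G^{\Lo,\Lo}=L,\qquad
G_l=L_l+\big(\text{loop graphs made of }L_0,\dots,L_{l-1}\big).
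\end{equation}
The regularized vertex functional is
\[
\Gamma^{\Lo}=\tfrac12\br\Phi{(C\sigma_{\Lo})^{-1}\Phi}+G^{0,\Lo}.
\]
Its terms linear in $\xi$ generate the vertex functions with one BRS insertion.

The derivative $\pa_\La$ marks one line of a graph. Cutting this line leaves a
chain of irreducible pieces. This gives the flow equation [W], [BDM]
\begin{equation}\label{FE}
\pa_\La G=\frac\hbar2\sum_{r\ge0}(-1)^r\,
{\rm Str}\Big[\pa_\La C^{\LL}\;G''\,\big(C^{\LL}G''\big)^r\Big],
\end{equation}
where $G''$ is the second derivative in $\Phi$ and the term without legs is
omitted. Since $G''$ vanishes at $\hbar=\Phi=\xi=0$, each kernel of
$\pa_\La G_l$ is a finite sum of one-loop integrals. These contain only
$G_0,\dots,G_{l-1}$.

\subsection{The bounds}

Let $H_n(p)$ be the momentum space kernel of a functional $H$ with legs $n$, the
$\delta$-function being removed. Let $[n]$ be the total dimension of the legs.
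Consider bounds, for all $p$ and $0\le\La\le\Lo$, of the form
\begin{equation}\label{bd}
|\pa^wH_n^{\LL}(p)|\le\theta\;\Lm^{\,d-[n]-|w|}\;\cP\Big(\frac{|p|}{\Lm}\Big).
\end{equation}
Each $\cP$ is a polynomial with nonnegative coefficients independent of
$\La,\Lo,p$. If (\ref{bd}) holds for all $n,w$, we call $H$
\[
\text{\emph{$d$-bounded} if }\ \theta=\cP\Big(\log\frac{\Lm}m\Big),\qquad
\text{\emph{$d$-small} if }\ \theta=\frac{\Lm}{\Lo}\,\cP\Big(\log\frac{\Lo}m\Big).
\]
The term $\pa^wH_n$ is \emph{relevant} if $[n]+|w|\le d$, and
\emph{irrelevant} otherwise. The next lemma is the integration step of [KKS]
and [KK]. It holds for either choice of $\theta$.

\begin{lemma}\label{int}
Suppose that $\Lm\pa_\La H$ obeys (\ref{bd}), and that the irrelevant terms of
$H$ obey it at $\La=\Lo$. Then they obey it for all $\La$. If in addition the
relevant terms obey it at $\La=0$, $p=0$, then all terms of $H$ obey (\ref{bd}).
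\end{lemma}
\begin{proof}
Put $e=d-[n]-|w|$. If $e\le-1$, integrate from $\Lo$ down to $\La$. On this
range the last factor of (\ref{bd}) is largest at $\La$. For the two choices of
$\theta$ the remaining integrals are
\[
\int_{\Lm}^{\Lo+m}\!x^{e-1}\cP\Big(\log\frac xm\Big)dx
\le\Lm^e\,\cP\Big(\log\frac{\Lm}m\Big),\qquad
\int_{\Lm}^{\Lo+m}\frac{x^e}{\Lo}\,dx\le\frac{\Lm^{e+1}}{\Lo}\log\frac{2\Lo}m .
\]
The boundary value obeys the required bound too, because $e\le-1$. If $e\ge0$,
integrate at $p=0$ from $0$ up to $\La$. The bound increases with $\La$, and the
integral costs at most a factor $\log(\Lm/m)$. Then pass to general $p$,
descending in $|w|$, by means of
$\pa^wH_n(p)=\pa^wH_n(0)+\int_0^1p\cdot(\nabla\pa^wH_n)(tp)\,dt$.
\end{proof}

Let $T$ be the Taylor projection at zero momentum onto the terms with
$[n]+|w|\le4$. Since $\sigma_{\Lo}=1+O(k^4)$, we have
$T\Gamma^{\Lo}=S_2+TG^{0,\Lo}$. We call $L$ \emph{admissible} if, at each
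order, every coefficient $r$ of $T\Gamma^{\Lo}$ satisfies
\begin{equation}\label{adm}
|\pa_{\Lo}r|\le\Lo^{-2}\,\cP\big(\log(\Lo/m)\big).
\end{equation}
Then $R=\lim_{\Lo\to\infty}T\Gamma^{\Lo}=S+\sum_{l\ge1}\hbar^lR_l$ exists. We
call $R$ the \emph{renormalization conditions}. Every choice of the $R_l\in\cV$
occurs, since by (\ref{add}) the equation $T\Gamma^{\Lo}=R$ can be solved
recursively for $L$.

\begin{proposition}\label{ren}
Let $L$ be admissible.
\begin{itemize}
\item[(i)] $G_l$ is 4-bounded and $\Lo\pa_{\Lo}G_l$ is 4-small. For the
irrelevant terms this requires (\ref{adm}) only at orders below $l$.
\item[(ii)] The kernels of $\Gamma^{\Lo}$ and their derivatives converge,
locally uniformly in the momenta, with errors
$O(\Lo^{-1}\cP(\log(\Lo/m)))$. The limit $\Gamma$ depends only on $R$, and
$\Gamma_l-R_l$ depends only on $R_1,\dots,R_{l-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
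(i) We use induction on $l$. A term of (\ref{FE}) has $r+1$ vertex functions of
lower order with two internal legs each, $r$ propagators, one differentiated
propagator and one integration. By (\ref{prop}) its power of $\Lm$ is
\[
2(r+1)-[n]-2r-3+4-|w|=3-[n]-|w| .
\]
The Gaussian in (\ref{prop}) absorbs the polynomials in the loop momentum. Thus
$\Lm\pa_\La G_l$ is 4-bounded. The irrelevant terms of $G_l$ vanish at
$\La=\Lo$, and the relevant ones are bounded at $\La=0$, $p=0$ by (\ref{adm}).
So Lemma \ref{int} applies.

Now apply $\Lo\pa_{\Lo}$ to (\ref{FE}). In each resulting term one vertex
function or propagator gains a factor $\Lm/\Lo$, so the same count shows that
$\Lm\pa_\La(\Lo\pa_{\Lo}G_l)$ is 4-small. The irrelevant terms vanish on the
whole diagonal $\La=\Lo$. There they therefore satisfy
$\pa_{\Lo}G_l=-\pa_\La G_l$, which has just been bounded. For the relevant terms
we have (\ref{adm}). So Lemma \ref{int} applies again.

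(ii) Convergence and its rate follow by integrating over $\Lo$. The limit
$G^{\La,\infty}$ is 4-bounded, and it obeys (\ref{FE}) by dominated
convergence. Its irrelevant terms tend to zero as $\La\to\infty$. Hence those of
order $l$ are determined by the lower orders. The relevant ones are then
determined by $R_l$.
\end{proof}

The connected amputated Schwinger functions, with or without insertions, are
finite sums of trees with vertices $G$ and lines $C^{\LL}$. By (\ref{prop})
they obey the same bounds, and they converge as well.

\section{The violation of the Slavnov--Taylor identities}

Let $\cS^{\Lo}$ be $\cS$ with $\sigma_{\Lo}$ inserted in each of the three
brackets of (\ref{ST}). Define the bare action, the bare BRS variation and the
bare violation by
\begin{gather}
S^0=\tfrac12\br\Phi{(C\sigma_{\Lo})^{-1}\Phi}+L,\qquad
v=(L_\gamma,\,-L_\omega,\,-\chi/\alpha),\nonumber\\
N=\cS^{\Lo}(S^0)=\br v{(S_2)_\Phi+\sigma_{\Lo}L_\Phi}.\label{N}
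\end{gather}
Let $\Delta^{\LL}$ be the sum of the irreducible graphs with one vertex $N$ and
all other vertices from $L$. This is the functional $\Gamma_1$ of [KM2], with
the sources retained.

By symmetry and dimension, $v$ consists of the same terms as (\ref{s}), written
in terms of $h$ and $B$, with other coefficients. In particular no component of
$v$ contains the field component that it varies. Hence the vector field
$\sigma_{\Lo}v$ on field space has zero divergence. Let $\mathbb E_J$ be the
expectation with weight $\exp\{-(S^0-\br\Phi J)/\hbar\}$, defined by Wick's rule
without vacuum graphs. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\br{\sigma_{\Lo}\mathbb E_Jv}J=\mathbb E_JN .
\end{equation}
Under the Legendre transform, $\mathbb E_J\Phi$ becomes the argument of
$\Gamma^{\Lo}$, while $J$, $\mathbb E_JL_\xi$ and $\mathbb E_JN$ become
$\Gamma^{\Lo}_\Phi$, $\Gamma^{\Lo}_\xi$ and $\Delta^{0,\Lo}$. We obtain the
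violated STI
\begin{equation}\label{vsti}
\cS^{\Lo}(\Gamma^{\Lo})=\Delta^{0,\Lo}.
\end{equation}

\begin{proposition}\label{loc}
Let $L$ be admissible and suppose that $\cS(\Gamma)$ vanishes at all orders
below $l$. Then its term $\cS(\Gamma)_l$ of order $l$ is local of dimension
$\le5$. If this term vanishes too, then $\Delta_l$ is 5-small.
\end{proposition}
\begin{proof}
The kernels of the left side of (\ref{vsti}) are finite sums of products,
without integrations. Proposition \ref{ren}(ii) therefore gives, at fixed
momenta,
\begin{equation}\label{lim}
\pa^w\Delta^{0,\Lo}_{l,n}=\pa^w\cS(\Gamma)_{l,n}
+O\big(\Lo^{-1}\cP(\log(\Lo/m))\big).
\end{equation}
By induction on $l$ we may assume that $\Delta_0,\dots,\Delta_{l-1}$ are
5-small. The flow equation of $\Delta$ is the linearization of (\ref{FE}): in
each chain exactly one $G''$ is replaced by $\Delta''$. The count in the proof
of Proposition \ref{ren} shows that $\Lm\pa_\La\Delta_l$ is 5-small.

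At $\La=\Lo$ we have $\Delta=N$, and the two choices of $\theta$ are
equivalent. There the two entries of the bracket in (\ref{N}) obey (\ref{bd})
with $d=2$ and $d=3$. This follows from Proposition \ref{ren}(i) and from
$|\pa^w\sigma_{\Lo}|\le K_w\Lo^{-|w|}$. So $N_l$ obeys (\ref{bd}) with $d=5$.

By the first part of Lemma \ref{int}, the terms of $\Delta_l^{0,\Lo}$ with
$[n]+|w|>5$ tend to zero. By (\ref{lim}) the corresponding terms of
$\cS(\Gamma)_l$ vanish identically, which is the first claim. If
$\cS(\Gamma)_l=0$, then (\ref{lim}) at $p=0$ is the remaining hypothesis of
Lemma \ref{int}.
\end{proof}

\section{Restoration of the identities}

\subsection{The antighost equation}

\begin{proposition}\label{ag}
Let $z=1+\sum_{l\ge1}\hbar^lz_l$ and
$\hat R=\hat S+\sum_{l\ge1}\hbar^l\hat R_l$ with $\hat R_l\in V^0$. There is an
admissible $L$ such that, for all $\La$ and $\Lo$,
\begin{equation}\label{hat}
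S_2+G^{\LL}=[\hat G^{\LL}]_z,\qquad T\hat G^{0,\Lo}=\hat R .
\end{equation}
In particular $\Gamma=[\hat\Gamma]_z$. Adding $(\zeta,X)$ to $(z_l,\hat R_l)$
leaves the lower orders unchanged. It adds $X$ to $\hat\Gamma_l$, and it adds
\begin{equation}\label{chg}
X(\vp,c,\gamma+E^*\bc,\omega)+\zeta S_{\rm gf}
\end{equation}
to $\Gamma_l$.
\end{proposition}
\begin{proof}
Take $S_2+L=[\hat L]_z$ with $\hat L_0=\hat S$ and $\hat L_l\in V^0$. The
operator $\mathcal A=\delta/\delta\bc-zE\,\delta/\delta\gamma$ has constant
coefficients. It acts on a graph by replacing one vertex $L$ by
$\mathcal AL=-\mathcal AS_2$, which is linear in the fields. In an irreducible
graph with loops every vertex has at least two internal legs, so $\mathcal A$
annihilates such graphs. Thus $\mathcal A(S_2+G)=0$, which is the first equation
of (\ref{hat}).

By (\ref{add}), the second equation determines $\hat L_l$ recursively, and the
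last assertion follows. Each coefficient of $T\Gamma_l^{\Lo}$ is a constant plus
a fixed linear combination of irrelevant Taylor coefficients of $G_l^{0,\Lo}$
and Taylor coefficients of lower orders. So (\ref{adm}) follows by induction
from Proposition \ref{ren}(i).
\end{proof}

\subsection{Solution of the consistency condition}

Let $\iota_a$ be the odd derivation which shifts the ghost by a constant:
$\iota_ac^j=\delta_a^j$. It annihilates the derivatives of $c$ and all other
fields and sources. Evaluating
\begin{equation}\label{cartan}
W_a:=b\,\iota_a+\iota_ab
\end{equation}
on the fields and sources, with $e_a$ the unit isovectors, gives
\[
W_a\phi=\tfrac g2\phi e_a,\qquad W_aA_\mu=gA_\mu\times e_a,\qquad
W_ac=g\,c\times e_a,
\]
and each source is rotated like its field. So the $W_a$ generate the
\emph{rigid rotations} $\phi\to\phi u$, $A_\mu\to u^{-1}A_\mu u,\dots$ by unit
quaternions $u$. These do not raise the dimension. The $W_a$ commute with $b$,
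and $[W_i,\iota_j]=g\epsilon_{ija}\iota_a$. We call a local functional $Y$
\emph{closed} if $bY=0$, and \emph{basic} if $\iota_aY=W_aY=0$ for all $a$.

We first note which terms with sources can occur. In $V^0$ they are
$\br{\gamma_\mu}{\pa_\mu c}$ and terms $\gamma c$, $\gamma\vp c$, $\omega cc$
without derivatives. In $V^1$ they are $\br{\gamma_\mu}{c\times\pa_\mu c}$ and
terms $\gamma cc$, $\gamma\vp cc$ without derivatives. There is no term
$\omega ccc$, because $c^1c^2c^3$ is an isoscalar. Among the combinations of all
these, only the multiples of $\br{\gamma_\mu}{\pa_\mu c}$ are annihilated by
the $\iota_a$.

\begin{lemma}\label{basic}
Let $k=0$ or $1$, and let $Y\in V^k$ be closed. Then $Y+bX$ is basic for some
$X\in V^{k-1}$.
\end{lemma}
\begin{proof}
The Casimir operator $W^2=\sum_aW_a^2$ preserves $V^k$ and commutes with $b$.
It is diagonalizable, and its kernel consists of the rigid invariants. The
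operator $K=\sum_a\iota_aW_a$ maps $V^k$ to $V^{k-1}$, and $W^2=bK+Kb$. So a
component $Y'$ of $Y$ with eigenvalue $\tau\ne0$ equals $b(KY'/\tau)$. We may
therefore assume $W_aY=0$.

Now (\ref{cartan}) gives $b\,\iota_jY=0$, and then
$b\,\iota_i\iota_jY=W_i\iota_jY=g\epsilon_{ija}\iota_aY$. Hence
\[
Y_a:=\tfrac1{2g}\,\epsilon_{aij}\,\iota_i\iota_jY
\qquad\text{satisfies}\qquad bY_a=\iota_aY .
\]
Only terms with two ghosts contribute to $Y_a$. By the list above,
$Y_a=\int y_a$ for a unique density $y_a$ which is linear in the sources and has
no ghosts and no derivatives. Like $Y_a$, it is a vector under isospin and under
rigid rotations. Thus $X=\int c^ay_a$ lies in $V^{k-1}$, with $W_aX=0$ and
$\iota_aX=Y_a$. It follows that $\iota_a(Y+bX)=\iota_aY-bY_a=0$.
\end{proof}

\begin{lemma}\label{coh}
(i) Every closed element of $V^1$ lies in $bV^0$.\\
(ii) The closed elements of $V^0$ form a space of dimension at most $8$.
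\end{lemma}
\begin{proof}
(i) By Lemma \ref{basic} we may take $Y$ basic. Then it has no sources, so
$Y=\br c{P(\vp)}$. Since $\iota_aY=0$, the isovector $P$ is a divergence. Hence
\[
Y=\br{\pa_\mu c}{J_\mu},\qquad\dim J_\mu\le3 .
\]
By averaging we may take $J_\mu$ covariant under $O(4)$, isospin and rigid
rotations. The last two combine to give $\phi\to u\phi$ with $A_\mu$ fixed. So
$\phi$ can enter only through $|\phi|^2$ and
$j_\mu={\rm Im}(\bar\phi\,\pa_\mu\phi)$. With $A^2=A_\nu\cdot A_\nu$, this leaves
ten currents:
\begin{gather*}
A_\mu,\quad|\phi|^2A_\mu,\quad A^2A_\mu,\quad(A_\mu\cdot A_\nu)A_\nu,\quad
j_\mu,\quad A_\nu\times f_{\mu\nu},\quad\pa A\times A_\mu,\\
\pa_\nu f_{\mu\nu},\quad\pa_\nu(A_\mu\times A_\nu),\quad\pa_\mu\pa A .
\end{gather*}
If a density $x(\vp)$ is rigid invariant, only terms with a differentiated
ghost survive in $sx$. This gives $b\int x=\br{\pa_\mu c}{J_\mu}$ for the pairs
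\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
x&J_\mu\\\hline
\frac12A^2&A_\mu\\
\frac12A^2|\phi|^2&|\phi|^2A_\mu\\
\frac14(A^2)^2&A^2A_\mu\\
\frac14(A_\mu\cdot A_\nu)^2&(A_\mu\cdot A_\nu)A_\nu\\
A_\mu\cdot j_\mu&j_\mu+\frac g2|\phi|^2A_\mu\\
\frac12f_{\mu\nu}\cdot(A_\mu\times A_\nu)&
A_\nu\times f_{\mu\nu}+g(A_\mu\times A_\nu)\times A_\nu\\
\frac12(\pa A)^2&g\,\pa A\times A_\mu-\pa_\mu\pa A
\end{array}
\end{equation}
These variations remove the first seven currents. The next two are conserved and
do not contribute to $Y$. There remains $Y=a\br{\Box c}{\pa A}$. For $\pa A=0$ we
find
\[
bY=-ag\,\br{\Box c}{A_\mu\times\pa_\mu c}.
\]
With ghost momenta $p,p'$, the kernel of the last bracket is proportional to
$p_\mu p'^2+p'_\mu p^2$. In general this is not parallel to $p+p'$. So $bY=0$
forces $a=0$.

(ii) The gauge invariant functionals of $\vp$ in $V^0$ are the four familiar
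ones: the two kinetic terms of (\ref{inv}), $\int|\phi|^2$ and $\int|\phi|^4$.
Indeed, these four and the seven $\int x$ of (\ref{tab}) span the rigid
invariants. If a combination of the seven were gauge invariant, its part of
lowest degree in $(A,\phi)$ would be invariant under $A\to A+\pa\eta$. In
degrees 2 and 4 this fails, because the $\int x$ are linearly independent on
gradients $A=\pa\eta$. In degree 3 it fails because $\pa_\mu j_\mu$ and
$\pa_\mu(A_\nu\times f_{\mu\nu})$ are linearly independent.

A basic element of $V^0$ has only one possible source term. So the closed basic
elements form a space of dimension at most 5. The space $V^{-1}$ is spanned by
the integrals of $\gamma_\mu\cdot A_\mu$, $\gamma_h$, $\gamma_hh$,
$\gamma_B\cdot B$ and $\omega\cdot c$. Its two elements
$\int\gamma_\mu\cdot A_\mu$ and $\int\{\gamma_h(\rho+h)+\gamma_B\cdot B\}$ are
basic, and by (\ref{cartan}) so are their images under $b$. Lemma \ref{basic}
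now gives the bound $5+(5-2)=8$.
\end{proof}

\subsection{The free parameters}

Let $\nu(G)$ be the list of the coefficients in $TG$ of
\begin{equation}\label{nine}
\begin{gathered}
h,\quad f_{\mu\nu}^2,\quad(\pa A)^2,\quad(\pa_\mu B)^2,\quad\bc\cdot\Box c,\\
f_{\mu\nu}\cdot(A_\mu\times A_\nu),\quad B\cdot\pa A,\quad
\gamma_hB\cdot c,\quad hB^2 .
\end{gathered}
\end{equation}
Up to fixed factors and tree values these are, in the notation of [KM2] and at
zero momentum,
\[
\kappa,\quad\Sigma_{\rm trans},\quad\Sigma_{\rm long},\quad\dot\Sigma^{BB},\quad
\dot\Sigma^{\bc c},\quad F^{AAA},\quad\Sigma^{AB},\quad R_3,\quad F^{BBh}.
\]
We also allow a \emph{second version} of $\nu$, with $B^2$ in place of
$(\pa A)^2$, that is, with $\Sigma^{BB}$ in place of $\Sigma_{\rm long}$.

The classical action lies in a nine-parameter family of solutions of the STI.
In $\hat S$ replace $g,\rho,\lambda$ by $g',\rho',\lambda'$ and put
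$\phi=\rho'+yh+B$. Multiply the two kinetic terms by $Z_A$ and $Z_B$, multiply
the source terms by $Z_c$, and add $\mu\int(|\phi|^2-\rho'^2)$. The result
$\hat S'$ still satisfies $\cB(\hat S')=0$. The entries of $\nu([\hat S']_z)$
are
\[
2\mu\rho'y,\quad\frac{Z_A}4,\quad\frac z{2\alpha},\quad\frac{Z_B}2,\quad zZ_c,\quad
\frac{Z_Ag'}2,\quad\frac{Z_Bg'\rho'}2-zm,\quad-\frac{Z_cg'}{2y},\quad
4\lambda'\rho'y .
\]
In the second version the third entry is $\frac12z\alpha m^2+\mu$. At $S$, where
$\mu=0$, the Jacobian with respect to $(\mu,Z_A,z,Z_B,Z_c,g',\rho',y,\lambda')$
is triangular and invertible in both versions. So if $\cT\subset\cV$ is the
tangent space of the family $[\hat S']_z$ at $S$, then
\begin{equation}\label{bij}
\nu:\cT\to\mathbb R^9\quad\text{is bijective.}
\end{equation}
The elements of $\cT$ have the form (\ref{chg}) with $X\in V^0$ closed. By Lemma
\ref{coh}(ii), every functional of this form belongs to $\cT$.

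The next lemma serves only for uniqueness. Let $\cS'$ be the linearization of
$\cS$ at $S$.

\begin{lemma}\label{uni}
If $X\in\cV$ and $(\cS'X)|_{\xi=0}=0$, then $X\in\cT$.
\end{lemma}
\begin{proof}
Write $X=U(\Phi)+\br\gamma{t\vp}-\br\omega{tc}$. This defines an odd derivation
$t$, with $t\bc=t\xi=0$. Put $q=st+ts$. Since $tc$ is a multiple of $sc$, we
have $qc=0$, and
\begin{equation}\label{lin}
\cS'X=sX+tS=sU+tS_{\rm BRS}-\br\gamma{q\vp}.
\end{equation}
By assumption $sU+tS_{\rm BRS}=0$. Applying $s$ gives $s^2U+qS_{\rm BRS}=0$.
With $s^2\bc=-s\chi/\alpha$ and $q\bc=-t\chi/\alpha$ this becomes
\begin{equation}\label{star}
\br{s\chi}H=\alpha\,\br{q\vp}{(S_{\rm BRS})_\vp},\qquad
H:=U_{\bc}-t\chi=X_{\bc}-EX_\gamma .
\end{equation}
We show that $q\vp=0$ and that $H$ is a multiple of $s\chi$.

Both $H$ and $q\vp$ have dimension $\le3$. Since $s\chi=\Box c+\dots$, symmetry
gives
\[
H=\zeta\,s\chi+a_1c+a_2(\bc\cdot c)\,c+Qc .
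\]
Here $Q$ vanishes at $\vp=0$. It is a multiple of $A_\mu\times\pa_\mu$ plus a
multiplication operator. The expression $q\vp$ has two ghosts and no antighost.
Its only possible term with a derivative is $a_3\,\pa_\mu(c\times c)$, in
$qA_\mu$.

Set $\bc=0$. After an integration by parts, the right side of (\ref{star}) has
no differentiated ghost. The same holds for $\br{s\chi}{s\chi}=0$ and for
$\br{s\chi}c=\frac g2\br\chi{c\times c}$, and hence for $\br{s\chi}{Qc}$.
Suppose $Q\ne0$, and let $Q_0=u_\mu\pa_\mu+u$ be its part of lowest degree in
$\vp$. Then $\br{\Box c}{Q_0c}$ can be written without differentiated ghosts.
This means that the operator $\Box Q_0-Q_0^*\Box$ has order zero. Its first
order coefficient gives
\[
\Box u_\mu+2\pa_\mu u=0 .
\]
Since $u_\mu$ is a multiple of $A_\mu\times$, taking the curl yields $u_\mu=0$.
Then $u$ is constant, hence zero. So $Q=0$.

At $\bc=0$, equation (\ref{star}) is now a pointwise identity for the
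coefficients of $c^ic^j$. Third derivatives occur only in the term
$a_3\,\Box\pa A\cdot(c\times c)$, so $a_3=0$. Second derivatives then occur only
in $\alpha\,q\vp\cdot(S_2)_\vp$. By choosing them we can give $(S_2)_\vp$ any
value at a point, so $q\vp=0$. Hence $a_1=0$. Restoring $\bc$ in (\ref{star})
gives $a_2=0$.

Thus $X-\zeta S_{\rm gf}$ obeys (\ref{age}) with $z=1$, so $X$ has the form
(\ref{chg}) with some $\hat X\in V^0$. By (\ref{lin}) we have $\cS'X=0$, and
(\ref{red}) gives $b\hat X=0$. Therefore $X\in\cT$.
\end{proof}

\subsection{The renormalization theorem}

\noindent\textbf{Theorem.} {\itshape
Prescribe the nine constants $\nu$, in either version, as arbitrary formal power
series in $\hbar$ beginning with $\nu(S)$.
\begin{itemize}
\item[(a)] There are renormalization conditions $R$ with these constants for
which the limit $\Gamma$ of Proposition \ref{ren} satisfies $\cS(\Gamma)=0$.
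\item[(b)] They are unique. They are already determined by $\nu$ and the
vanishing of the Taylor coefficients of $\cS(\Gamma)|_{\xi=0}$ with
$[n]+|w|\le5$.
\item[(c)] For every admissible $L$ with these renormalization conditions, in
particular for the one with $T\Gamma^{\Lo}=R$, the violation in (\ref{vsti})
obeys
\[
|\pa^w\Delta^{\LL}_{l,n}(p)|\le\frac{(\La+m)^{6-[n]-|w|}}{\Lo}\;
\cP\Big(\log\frac{\Lo}m\Big)\,\cP\Big(\frac{|p|}{\La+m}\Big).
\]
\item[(d)] Let $\kappa=0$. Then $\Gamma$ satisfies the antighost equation if and
only if $\Sigma^{BB}(0)=0$, which leaves seven free constants. In that case $L$
can be chosen so that $S_2+G^{\LL}$ satisfies this equation for all $\La$ and
$\Lo$.
\end{itemize}}

\begin{proof}
(a) We choose the data $(z_l,\hat R_l)$ of Proposition \ref{ag} recursively.
Suppose that below order $l\ge1$ the constants $\nu(\Gamma)$ have the prescribed
values, and that
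\[
\cB(\hat\Gamma)=\hbar^lY+O(\hbar^{l+1}).
\]
By (\ref{red}) and Proposition \ref{loc}, $Y\in V^1$. The order $l$ of
(\ref{jac}) for $G=\hat\Gamma$ is $bY=0$. By Lemma \ref{coh}(i), $Y=bX$ with
$X\in V^0$. Subtracting $X$ from $\hat R_l$ replaces $Y$ by $Y-bX=0$. By
(\ref{bij}) and Proposition \ref{ag} we can then add to $\Gamma_l$ an element of
$\cT$ which gives $\nu(\Gamma_l)$ its prescribed value. This keeps $Y=0$ and
completes the step.

(b) Let $R$ and $R'$ be two solutions which first differ at order $l$. By
Proposition \ref{ren}(ii), $\Gamma$ and $\Gamma'$ agree below order $l$, and
$X=\Gamma_l-\Gamma'_l=R_l-R'_l$ lies in $\cV$. The order $l$ of
$\cS(\Gamma)-\cS(\Gamma')$ is $\cS'X$. This is local of dimension $\le5$, so by
assumption it vanishes at $\xi=0$. Lemma \ref{uni} gives $X\in\cT$. Since
$\nu(X)=0$, (\ref{bij}) gives $X=0$.

(c) This is the second claim of Proposition \ref{loc}.

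(d) We have $\Gamma=[\hat\Gamma]_z$, so the antighost equation is equivalent to
$z=1$. For $\kappa=0$, the kernel of $\cB(\hat\Gamma)=0$ with legs $B,c$ at zero
momentum reads $\hat\Gamma_{\gamma_Bc}(0)\,\hat\Gamma_{BB}(0)=0$. The first
factor is invertible, because $sB=mc+\dots$. Hence $\hat\Gamma_{BB}(0)=0$, and
\[
\alpha m^2+\Sigma^{BB}(0)=\Gamma_{BB}(0)=z\,\alpha m^2 .
\]
So $z=1$ if and only if $\Sigma^{BB}(0)=0$. The last claim is (\ref{hat}).
\end{proof}

The right side of (\ref{ibp}) is a sum of trees with one vertex
$\Delta^{0,\Lo}$. By (c) it tends to zero, so the STI hold for the Schwinger
functions too.

We finally compare conventions. In [KM2] the constants are the leading
coefficients of an expansion in explicit mass factors. At order $l$ they differ
from the full zero momentum values by irrelevant terms, which are fixed by the
lower orders. The recursion in (a) and the argument in (b) are unchanged if the
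value prescribed at order $l$ depends on the lower orders, so either set of
constants may be prescribed. We do not derive the explicit relations among the
expansion coefficients listed in [KM2]; the recursion takes their place.

The condition $z=1$ appears in [KM2] as $\Sigma_{\rm long}=0$, which there
entails the vanishing of the leading coefficient of $\Sigma^{BB}(0)$. For the
full functions the latter form is the one to use. Indeed, let $R_1(p^2)$ and
$mR_4(p^2)$ be the form factors of $\gamma_\mu\cdot\pa_\mu c$ and
$\gamma_B\cdot c$ in $\Gamma$. For $\kappa=0$, the kernel of
$\cB(\hat\Gamma)=0$ with legs $A,c$ gives
\[
1+\Sigma_{\rm long}(0)=z+\alpha m\,\frac d{dp^2}
\Big[\big(zm+\Sigma^{AB}(p^2)\big)\frac{R_4(p^2)}{R_1(p^2)}\Big]_{p=0}.
\]
The last term consists of irrelevant terms with explicit mass factors, and such
terms are absent from the equations of [KM2].

\bigskip
\noindent\textbf{References}

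\begin{itemize}
\item[{[B]}] C. Becchi, On the construction of renormalized gauge theories using
renormalization group techniques, arXiv:hep-th/9607188.
\item[{[BBH]}] G. Barnich, F. Brandt, M. Henneaux, Local BRST cohomology in gauge
theories, Phys. Rep. \textbf{338}, 439--569 (2000).
\item[{[BD]}] M. Bonini, M. D'Attanasio, Spontaneous symmetry breaking with Wilson
renormalization group, arXiv:hep-th/9507098.
\item[{[BDM]}] M. Bonini, M. D'Attanasio, G. Marchesini, Perturbative
renormalization and infrared finiteness in the Wilson renormalization group: the
massless scalar case, Nucl. Phys. \textbf{B409}, 441--464 (1993).
\item[{[BPS]}] A. Blasi, O. Piguet, S.P. Sorella, Landau gauge and finiteness,
Nucl. Phys. \textbf{B356}, 154--162 (1991).
\item[{[BRS]}] C. Becchi, A. Rouet, R. Stora, Renormalization of gauge theories,
Ann. Phys. (N.Y.) \textbf{98}, 287--321 (1976).
\item[{[CE]}] C. Chevalley, S. Eilenberg, Cohomology theory of Lie groups and Lie
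algebras, Trans. Amer. Math. Soc. \textbf{63}, 85--124 (1948).
\item[{[DM]}] M. D'Attanasio, T.R. Morris, Gauge invariance, the quantum action
principle, and the renormalization group, arXiv:hep-th/9602156.
\item[{[EGK]}] A.N. Efremov, R. Guida, Ch. Kopper, Renormalization of SU(2)
Yang--Mills theory with flow equations, J. Math. Phys. \textbf{58}, 093503 (2017).
\item[{[FHH]}] M.B. Fr\"ob, J. Holland, S. Hollands, All-order bounds for
correlation functions of gauge-invariant operators in Yang--Mills theory,
J. Math. Phys. \textbf{57}, 122301 (2016).
\item[{[KK]}] G. Keller, Ch. Kopper, Perturbative renormalization of composite
operators via flow equations I, Commun. Math. Phys. \textbf{148}, 445--467 (1992).
\item[{[KKS]}] G. Keller, Ch. Kopper, M. Salmhofer, Perturbative renormalization
and effective Lagrangians in $\Phi^4_4$, Helv. Phys. Acta \textbf{65}, 32--52 (1992).
\item[{[KM1]}] Ch. Kopper, V.F. M\"uller, Renormalization proof for spontaneously
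broken Yang--Mills theory with flow equations, Commun. Math. Phys. \textbf{209},
477--516 (2000).
\item[{[KM2]}] Ch. Kopper, V.F. M\"uller, Renormalization of spontaneously broken
SU(2) Yang--Mills theory with flow equations, Rev. Math. Phys. \textbf{21},
781--820 (2009), arXiv:0902.2486.
\item[{[M]}] V.F. M\"uller, Perturbative renormalization by flow equations,
Rev. Math. Phys. \textbf{15}, 491--558 (2003).
\item[{[P]}] J. Polchinski, Renormalization and effective Lagrangians,
Nucl. Phys. \textbf{B231}, 269--295 (1984).
\item[{[PS]}] O. Piguet, S.P. Sorella, \emph{Algebraic Renormalization},
Springer, Berlin 1995.
\item[{[W]}] C. Wetterich, Exact evolution equation for the effective potential,
Phys. Lett. \textbf{B301}, 90--94 (1993).
\item[{[WZ]}] J. Wess, B. Zumino, Consequences of anomalous Ward identities,
Phys. Lett. \textbf{B37}, 95--97 (1971).
\item[{[Z]}] J. Zinn-Justin, \emph{Quantum Field Theory and Critical Phenomena},
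3rd ed., Clarendon Press, Oxford.
\end{itemize}

\end{document}
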